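\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=1.0in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=$(\mathrm{\arabic*})$, leftmargin=*}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\knr}{k^{nr}}
\newcommand{\Fbar}{\overline{\F}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}

\title{A short proof of a divisibility theorem for zero-cycles}
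\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime, and let $E_1,E_2$ be elliptic curves with good
reduction over a finite unramified extension of $\Q_p$, at least one of them
ordinary. Gazaki and Hiranouchi proved that the Albanese kernel of
$E_1\times E_2$ is $p$-divisible. We give a short proof, which uses no
ramification filtration and treats an ordinary and a supersingular second curve
at once. Local class field theory turns the generators of the Albanese kernel
into values of a pairing with the inertia group, and an elementary cocycle
argument shows that every such pairing vanishes modulo $p$. The method also
applies to curves of any genus, over fields of ramification index less than
$p-1$.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth projective geometrically connected variety $X$ over a field $k$,
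write $F^1(X)$ for the degree zero part of the Chow group $CH_0(X)$, and
$F^2(X)$ for the kernel of the Albanese map $F^1(X)\to\Alb_X(k)$. When $k$ is a
finite extension of $\Q_p$, a conjecture of Raskind and Spiess, going back to
Colliot-Th\'el\`ene, predicts that $F^2(X)$ is divisible up to a finite direct
summand (\cite[Conjecture 3.5.4]{RS00}). This is known for products of curves
whose Jacobians have good ordinary reduction (\cite{RS00}), and for products of
elliptic curves with good reduction of which at most one is supersingular
(\cite{GL22}). In these cases the finite summand is a $p$-group. Guided by
local-to-global questions, Gazaki and Hiranouchi predicted that there is no
$p$-part over an unramified field. For good reduction and odd $p$, their
conjecture reads as follows.

\begin{conj}[{\cite[Conjecture 1.3 ($a$)]{GH21}}]\label{conj}
Let $k/\Q_p$ be finite and unramified. Let $C_1,\ldots,C_r$ be smooth projective
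curves over $k$, each having a $k$-rational point and a Jacobian with good
reduction. Then $F^2(C_1\times\cdots\times C_r)$ is $p$-divisible.
\end{conj}

The aim of this note is to give a simple proof of their main theorem.

\begin{theo}[{\cite[Theorem 1.4]{GH21}; cf.\ Theorem~\ref{main}}]\label{mainintro}
Let $p$ be odd and let $k/\Q_p$ be finite and unramified. If $E_1,E_2$ are
elliptic curves over $k$ with good reduction, at least one of them ordinary, then
$F^2(E_1\times E_2)$ is $p$-divisible.
\end{theo}

As in \cite{GH21}, what we prove is the stronger statement that the Mackey
product $(E_1\otimes E_2)(k)$ is $p$-divisible. With an extra d\'evissage, the
same argument gives the following generalization, which we have not found in the
literature. Certain cases where the Jacobians are isogenous to products of
elliptic curves are treated in \cite[Theorem 3.4]{Gaz22}.

\begin{theo}[cf.\ Theorem~\ref{general}]\label{generalintro}
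Conjecture~\ref{conj} holds if all but at most one of the Jacobians have ordinary
reduction. In this case it holds, more generally, for every finite extension
$k/\Q_p$ of ramification index $e<p-1$.
\end{theo}

Our method says nothing about a product of two supersingular elliptic curves. See
\cite[Section 4.2]{GH21} and \cite{DLP25} for partial results in that case.

\subsection{Outline of the method and earlier work}
The proof in \cite{GH21}, which is the only earlier one we know of, passes to an
extension containing the $p$-torsion of the two formal groups. There it describes
the formal groups modulo $p$ by higher unit groups (\cite{Kaw02}), and it uses
Hiranouchi's determination of the Mackey products of those groups (\cite{Hir16}).
It then returns to $k$ by computing ramification jumps and, when $E_2$ is
supersingular, the action of tame inertia on graded quotients. None of this is
needed here. Say that $E_1$ is ordinary, and let $I$ be the inertia group of $k$.
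There are two steps.

\smallskip\noindent
\textbf{Step 1:} (cf.\ Proposition~\ref{generation}) Modulo $p$ and after an
unramified extension, a point of $E_1$ comes from a unit, and a unit comes from
an element of $I$ by local class field theory. Hence $(E_1\otimes E_2)(k)/p$ is
generated by the values of a biadditive function $s(\sigma,b)$, defined when
$\sigma\in I$ fixes $b\in E_2(\kbar)$. The field over which a symbol is defined
plays no further role.

\smallskip\noindent
\textbf{Step 2:} (cf.\ Proposition~\ref{vanishing}) Every such function is zero.
Indeed, $s(\sigma,px)=0$ if $\sigma$ fixes $x$. The group $E_2(\knr)/p$ is
infinite, and this leaves enough room to trade an arbitrary point $b$ for a point
$c$ fixed by all of $I$. The function $s(-,c)$ is then a homomorphism on $I$, and
it vanishes because $\widehat{E}_2[p]$ has no $I$-coinvariants.

\smallskip
Several ideas are borrowed. The description of ordinary abelian varieties modulo
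$p$ by units is well known (cf.\ \cite{RS00}, \cite{Kaw02},
\cite[Section 3]{Hir19}); we include a direct proof of the form we need. The
vanishing of $s(\sigma,px)$ for $\sigma x=x$ is a translation of the norm
argument of Tate (\cite[Proposition 4.3]{Tat76}) and Kahn (\cite{Kah92}). Trading
an entry of a symbol for a suitably independent element of a smaller field
appears in \cite[Section 3]{Hir16}, which builds on \cite[Lemma 4.2.1]{RS00}.
There it is done one cyclic extension at a time, by comparing ramification jumps.
Here it is done in a single step, by counting over $\knr$. The restriction of
Kummer cocycles to an open normal subgroup is a standard device in the Kummer
theory of Bashmakov and Ribet (cf.\ \cite{Rib79}).

\subsection{Notation}
Throughout, $k$ is a finite extension of $\Q_p$, and its algebraic extensions are
taken inside a fixed algebraic closure $\kbar$. The maximal unramified extension
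$\knr$ has maximal ideal $\m$ and residue field $\Fbar$, and we put
$I=\Gal(\kbar/\knr)$. For $K/k$ finite, $\cO_K$ is the ring of integers,
$G_K=\Gal(\kbar/K)$, and $I_K=I\cap G_K$ is the inertia group of $K$. The kernel
and cokernel of $p$ on an abelian group $M$ are written $M[p]$ and $M/p$.

\section{Background}
This section collects the results that we quote, apart from textbook facts on
formal groups and group schemes.

\subsection{Mackey products}
Let $A_1,\ldots,A_r$ be abelian varieties over $k$. Their \textbf{Mackey product}
$(A_1\otimes\cdots\otimes A_r)(k)$ is the abelian group generated by symbols
$\{a_1,\ldots,a_r\}_{K/k}$, with $K/k$ finite and $a_i\in A_i(K)$, subject to
additivity in each entry and to the \textbf{projection formula}
\begin{equation}\label{PF}
\{a_1,\ldots,N_{L/K}(a_i),\ldots,a_r\}_{K/k}=\{a_1,\ldots,a_i,\ldots,a_r\}_{L/k}.
\end{equation}
Here $L/K$ is finite, $a_i\in A_i(L)$, and $a_j\in A_j(K)$ for $j\neq i$.

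\subsection{Relation to zero-cycles}
The Somekawa $K$-group $K(k;A_1,\ldots,A_r)$ is by definition a quotient of the
Mackey product. We need nothing else about it, except for the next theorem.

\begin{theo}[{\cite[Corollary 2.4.1, Remark 2.4.2 (b)]{RS00}}]\label{RS}
Let $C_1,\ldots,C_r$ be smooth projective geometrically connected curves over
$k$, each with a $k$-rational point, and let $J_1,\ldots,J_r$ be their Jacobians.
Then
\[
F^2(C_1\times\cdots\times C_r)\simeq
\bigoplus_{\nu\geq 2}\ \bigoplus_{i_1<\cdots<i_\nu}K(k;J_{i_1},\ldots,J_{i_\nu}).
\]
In particular, for elliptic curves $E_1,E_2$, the group $F^2(E_1\times E_2)$ is a
quotient of $(E_1\otimes E_2)(k)$.
\end{theo}

\subsection{Local fields}
Let $L/K/k$ be finite extensions. The reciprocity map of local class field theory
identifies $\cO_K^\times$ with the image of $I_K$ in $G_K^{ab}$, and it turns
$N_{L/K}$ into the natural map $G_L^{ab}\to G_K^{ab}$
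(\cite[XIII.4, XIV.6]{Ser79}). Its inverse therefore gives surjective
homomorphisms
\begin{equation}\label{rec}
u_K:I_K\twoheadrightarrow\cO_K^\times,\quad\text{with}\quad
N_{L/K}(u_L(\sigma))=u_K(\sigma)\ \text{ for }\sigma\in I_L.
\end{equation}

We also use two standard consequences of Lang's theorem, for an abelian scheme
$\cA$ over $\cO_K$ with generic fiber $A$.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} The flat cohomology group $H^1(\cO_K,\cA)$ is zero, since it can
be computed over the finite residue field (\cite[III.3.9, III.3.11]{Mil80}).
\item\label{L2} If $L/K$ is unramified, then $N_{L/K}:A(L)\to A(K)$ is surjective
(\cite[Corollary 4.4]{Maz72}).
\end{enumerate}

\section{Preliminary Computations}
In this section $A$ is an abelian variety of dimension $g$ over $k$ with good
ordinary reduction. Only the case $g=1$ is needed for Theorem~\ref{mainintro}.

\subsection{Good ordinary reduction}

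\begin{lem}\label{units}
There are a finite unramified extension $k_0/k$ and homomorphisms
$\iota_K:(\cO_K^\times)^g\to A(K)/p$, one for each finite extension $K/k_0$, with
the following properties.
\begin{enumerate}
\item The maps $\iota_K$ commute with norms.
\item For every finite $K/k$ and every $a\in A(K)$, there is a finite unramified
extension $L/K$, containing $k_0$, such that the class of $a$ lies in the image
of $\iota_L$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cA$ be the N\'eron model of $A$. Since the reduction is ordinary, the
identity component $\cA[p]^\circ$ of $\cA[p]$ has \'etale Cartier dual. So we can
fix an isomorphism $\cA[p]^\circ\simeq\mu_p^g$ over $\cO_{k_0}$, for some finite
unramified $k_0/k$. Factor multiplication by $p$ as
\[
\cA\xrightarrow{\ \phi\ }\cA':=\cA/\cA[p]^\circ\xrightarrow{\ v\ }\cA .
\]
The isogeny $v$ is finite \'etale, its kernel being $\cA[p]/\cA[p]^\circ$. Let
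$A'$ be the generic fiber of $\cA'$. For $K/k_0$ finite, the flat cohomology
sequence of $\phi$ and \ref{L1} give an isomorphism
\[
\delta_K:A'(K)/\phi A(K)\xrightarrow{\ \simeq\ }H^1(\cO_K,\mu_p^g)=(\cO_K^\times/p)^g .
\]
Let $\iota_K$ be induced by $\delta_K^{-1}$ followed by
$v:A'(K)/\phi A(K)\to A(K)/p$.

The composite of $\delta_K$ with the injection into
$(K^\times/p)^g=H^1(K,\mu_p^g)$ is a connecting map in Galois cohomology. Hence
it commutes with corestriction, which is the norm on both sides. This proves (1).
For (2), the fiber of $v$ over $a\in\cA(\cO_K)$ is finite \'etale over $\cO_K$.
Thus $a\in v(A'(L))$ for every sufficiently large finite unramified $L/K$.
\end{proof}

\subsection{Pairings with the inertia group}

\begin{defn}
Let $D$ be a discrete $I$-module and $M$ an abelian group. An \textbf{inertial
pairing} on $D$ with values in $M$ assigns an element $s(\sigma,b)\in M$ to each
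pair $(\sigma,b)\in I\times D$ with $\sigma b=b$, in such a way that
\[
s(\sigma\tau,b)=s(\sigma,b)+s(\tau,b),\qquad s(\sigma,b+c)=s(\sigma,b)+s(\sigma,c),
\]
whenever the right-hand sides are defined.
\end{defn}

\begin{prop}\label{generation}
Let $B$ be an abelian variety over $k$ with good reduction. Then
$(A\otimes B)(k)/p$ is generated by the values of $g$ inertial pairings
$s_1,\ldots,s_g$ on $B(\kbar)$.
\end{prop}

\begin{proof}
Let $\iota_K^j:\cO_K^\times\to A(K)/p$ be the restriction of $\iota_K$ to the
$j$-th factor. Suppose that $\sigma\in I$ fixes $b\in B(\kbar)$. Choose a finite
extension $K$ of $k_0(b)$ with $\sigma\in I_K$, for instance $k_0(b)$ itself, and
put
\begin{equation}\label{defs}
s_j(\sigma,b):=\{\iota^j_K(u_K(\sigma)),\,b\}_{K/k}\in(A\otimes B)(k)/p .
\end{equation}
By \eqref{PF}, Lemma~\ref{units} (1) and \eqref{rec}, every choice of $K$ gives
the same value as $k_0(b)$. Computing over $k_0(b)$ shows additivity in $\sigma$,
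and computing over $k_0(b,c)$ shows that
$s_j(\sigma,b+c)=s_j(\sigma,b)+s_j(\sigma,c)$. So $s_j$ is an inertial pairing.

Now take any symbol $\{a,b\}_{K/k}$, and choose $L/K$ as in
Lemma~\ref{units} (2). Since $u_L$ is surjective, we have
$a=\sum_j\iota_L^j(u_L(\sigma_j))$ in $A(L)/p$ for some $\sigma_j\in I_L$. By
\ref{L2}, we have $b=N_{L/K}(b')$ for some $b'\in B(L)$. Therefore, modulo $p$,
\[
\{a,b\}_{K/k}=\{a,b'\}_{L/k}=\sum_{j=1}^g s_j(\sigma_j,b'). \qedhere
\]
\end{proof}

\section{Main Results}
It remains to show that these pairings are zero. We begin with a criterion which
is pure group theory. For Theorem~\ref{mainintro}, the map $\psi$ below will be
multiplication by $p$ on $E_2(\kbar)$, and $T$ will be the $p$-torsion of the
formal group.

\begin{prop}\label{vanishing}
Let $\psi:D'\to D$ be a surjection of discrete $I$-modules, and let
$T\subset\ker\psi$ be a finite submodule. Assume the following.
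\begin{enumerate}[label=$(\alph*)$]
\item If $x\in D'$ and $\sigma\in I$ fixes $\psi x$, then $\sigma x-x\in T$.
\item The $I$-module $T$ is simple, and $I$ acts nontrivially on it.
\item The group $D^I/\psi(D'^I)$ is infinite.
\end{enumerate}
Let $s$ be an inertial pairing on $D$ such that
\begin{equation}\label{trivial}
s(\sigma,\psi x)=0\quad\text{whenever }\sigma x=x .
\end{equation}
Then $s=0$.
\end{prop}

\begin{proof}
Let $\sigma\in I$ fix $b\in D$. Write $b=\psi x$, and put $t=\sigma x-x\in T$.
Choose an open normal subgroup $H$ of $I$ which fixes $x$ and every element of
$T$.

Let $Y=\psi^{-1}(D^I)$. By $(a)$, each $y\in Y$ defines a map
$\kappa_y:I\to T$, $\rho\mapsto\rho y-y$. The cocycle identity
$\kappa_y(\rho\tau)=\kappa_y(\rho)+\rho\kappa_y(\tau)$ gives, for $h\in H$ and
$\rho\in I$,
\begin{equation}\label{cocycle}
\kappa_y(h\rho)=\kappa_y(h)+\kappa_y(\rho),\qquad
\kappa_y(\rho h\rho^{-1})=\rho\,\kappa_y(h).
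\end{equation}
Thus $\kappa_y|_H$ is a homomorphism whose image is a submodule of $T$. By $(b)$,
this image is $0$ or $T$.

\smallskip\noindent
\textit{Claim 1:} There is $y\in Y$ with $\kappa_y(H)=T$.

If not, then by \eqref{cocycle} every $\kappa_y$ is a function from the finite
set $I/H$ to the finite set $T$. Since $\kappa_y=\kappa_{y'}$ means that
$y-y'\in D'^I$, the group $Y/D'^I$ is finite. But $\psi$ maps it onto
$D^I/\psi(D'^I)$, contradicting $(c)$.

\smallskip
Fix such a $y$, and put $\kappa=\kappa_y$ and $c=\psi y\in D^I$. By
\eqref{cocycle}, \emph{$\kappa$ maps every coset of $H$ onto $T$}.

\smallskip\noindent
\textit{Claim 2:} We have $s(\rho,c)=0$ for every $\rho\in I$.

The map $\chi=s(-,c)$ is a homomorphism defined on all of $I$. By
\eqref{trivial}, it vanishes wherever $\kappa$ does. Hence $\chi|_H=f\circ\kappa|_H$
for a homomorphism $f$ on $T$. As $\chi$ is invariant under conjugation,
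\eqref{cocycle} shows that $f$ kills the submodule $\sum_{\rho\in I}(\rho-1)T$.
By $(b)$ this submodule is $T$, so $\chi(H)=0$. Every coset of $H$ contains a
zero of $\kappa$, and therefore $\chi=0$.

\smallskip
To conclude, choose $h\in H$ such that $\rho=h\sigma$ satisfies $\kappa(\rho)=t$.
Then $\rho y=y+t$ and $\rho x=h(x+t)=x+t$, so $\rho$ fixes $x-y$. Moreover
$s(h,b)=0$ by \eqref{trivial}, because $h$ fixes $x$. Using \eqref{trivial} once
more, together with Claim 2, we get
\[
s(\sigma,b)=s(\rho,b)=s(\rho,\psi(x-y))+s(\rho,c)=0. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{mainintro}}
By Theorem~\ref{RS}, it suffices to prove the following.

\begin{theo}\label{main}
Let $p$ be odd and $k/\Q_p$ unramified. Let $E_1,E_2$ be elliptic curves over $k$
with good reduction, with $E_1$ ordinary. Then $(E_1\otimes E_2)(k)/p=0$.
\end{theo}

\begin{proof}
Write $E=E_2$, and let $\widehat{E}$ and $\overline{E}$ be its formal group and
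its reduction. By Proposition~\ref{generation}, the group $(E_1\otimes E)(k)/p$
is generated by the values of an inertial pairing $s$ on $E(\kbar)$. We apply
Proposition~\ref{vanishing} with $D'=D=E(\kbar)$, $\psi=p$, and
$T=\widehat{E}[p]$, the group of $p$-torsion points that reduce to zero.
Condition \eqref{trivial} holds because $s(\sigma,px)=p\,s(\sigma,x)=0$ when
$\sigma x=x$. We check the other three conditions.

$(a)$ If $\sigma\in I$ fixes $px$, then $\sigma x-x$ is killed by $p$. It reduces
to zero, since $I$ acts trivially on $\overline{E}(\Fbar)$.

$(b)$ The series $[p](Z)=pZ+\cdots$ of $\widehat{E}$ has its first unit
coefficient in degree $q\in\{p,p^2\}$ (\cite[IV.7.5]{Sil09}). By Weierstrass
preparation, the nonzero elements of $T$ correspond to the roots of a
distinguished polynomial of degree $q-1$ over $\cO_k$ whose constant term is $p$
times a unit. Since $p$ is a uniformizer of $\knr$, this polynomial is Eisenstein
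over $\knr$. So $I$ is transitive on the $q-1\geq 2$ elements of
$T\setminus\{0\}$, and $(b)$ follows.

$(c)$ The exact sequence
$0\to\widehat{E}(\m)\to E(\knr)\to\overline{E}(\Fbar)\to 0$
(\cite[VII.2]{Sil09}) yields an exact sequence
\[
\overline{E}(\Fbar)[p]\to\widehat{E}(\m)/p\to E(\knr)/p .
\]
The first group is finite, and the second maps onto the infinite group
$\m/\m^2\simeq\Fbar$. Hence the third is infinite.
\end{proof}

\begin{rem}
The hypotheses on $p$ and $k$ were used only to verify $(b)$. In particular, the
proof also works for $p=2$ if $E_2$ is supersingular, since then $q-1=3$.
\end{rem}

\subsection{Extensions}
We finish with the proof of Theorem~\ref{generalintro}. Let $e$ be the
ramification index of $k/\Q_p$. The $p$-torsion of the formal group need no
longer be simple, so we factor multiplication by $p$ into isogenies with simple
kernels.

\begin{prop}\label{devissage}
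Let $B$ be an abelian variety over $k$ with good reduction, and let $s$ be an
inertial pairing on $B(\kbar)$ with values in an $\F_p$-vector space. Then $s=0$
in each of the following cases.
\begin{enumerate}
\item We have $e<p-1$.
\item There is an open subgroup $H_0\subset I$ such that $s(\sigma,-)=0$ for all
$\sigma\in H_0$.
\end{enumerate}
\end{prop}

\begin{proof}
A composition series of the $I$-module $B[p]$ factors multiplication by $p$ into
isogenies $B=B_0\to B_1\to\cdots\to B_n=B$ whose kernels are simple $I$-modules.
They are defined over a finite unramified extension of $k$. The $B_i$ have good
reduction, and the isogenies extend to isogenies of their N\'eron models
(\cite[7.3, 7.4]{BLR90}). Let $s^{(i)}$ be the pullback of $s$ to $B_i(\kbar)$
along $B_i\to B_n$. Then $s^{(0)}=ps=0$ and $s^{(n)}=s$. We assume that
$s^{(i-1)}=0$ and prove that $s^{(i)}=0$.

Let $\psi:B_{i-1}\to B_i$ be the given isogeny, and let $T\subset B_{i-1}(\kbar)$
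be its kernel. Our assumption says that $s^{(i)}$ satisfies \eqref{trivial}.
Since $T$ is simple, the reduction map is either injective or zero on $T$.
Suppose that it is injective. If $\sigma\in I$ fixes $\psi x$, then
$\sigma x-x\in T$ reduces to zero, so $\sigma x=x$. Thus $s^{(i)}=0$ by
\eqref{trivial}.

Suppose now that $T$ reduces to zero. We apply Proposition~\ref{vanishing}, whose
condition $(a)$ is clear. The kernel of $\psi$ on the N\'eron model is not
\'etale, so the reduction
$\overline{\psi}:\overline{B}_{i-1}\to\overline{B}_i$ over $\Fbar$ is not
surjective on Lie algebras. The kernel of reduction $\widehat{B}_i(\m)$ maps onto
$\Lie(\overline{B}_i)\otimes_{\Fbar}\m/\m^2$, compatibly with $\psi$. Hence
$\widehat{B}_i(\m)/\psi\widehat{B}_{i-1}(\m)$ maps onto a nonzero $\Fbar$-vector
space, and is infinite. By the snake lemma, the kernel of its map to
$B_i(\knr)/\psi B_{i-1}(\knr)$ is a quotient of the finite group
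$(\ker\overline{\psi})(\Fbar)$. This gives $(c)$.

It remains to consider the action of $I$ on $T$. Over a $p$-adic field of
ramification index less than $p-1$, reduction is injective on the rational
torsion points of an abelian variety with good reduction
(\cite[Appendix]{Kat81}). So in case (1) we have $T^I=0$, and $(b)$ holds. In
case (2) the action is irrelevant. Its nontriviality was used in the proof of
Proposition~\ref{vanishing} only to obtain $\chi(H)=0$, and this is automatic if
we choose $H\subset H_0$ there. In both cases $s^{(i)}=0$.
\end{proof}

\begin{theo}\label{general}
Let $A_1,\ldots,A_r$, with $r\geq 2$, be abelian varieties over $k$ with good
reduction, at least one of them ordinary. If $e<p-1$ or $r\geq 3$, then
$(A_1\otimes\cdots\otimes A_r)(k)$ is $p$-divisible.
\end{theo}

Cases with $r\geq 3$ were obtained earlier in \cite[Remark 4.4.5]{RS00} and
\cite{Hir16}.

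\begin{proof}
We may assume that $A_1$ is ordinary. For $r=2$, combine
Propositions~\ref{generation} and \ref{devissage} (1). For $r\geq 3$, fix a
symbol $\{a_1,\ldots,a_r\}_{K/k}$. Its class lies in the image of the
homomorphism
\[
\lambda:(A_1\otimes A_2)(K)/p\to(A_1\otimes\cdots\otimes A_r)(k)/p,\qquad
\{a,b\}_{L/K}\mapsto\{a,b,a_3,\ldots,a_r\}_{L/k}.
\]
Let $s_j$ be the pairings of Proposition~\ref{generation} for $A_1,A_2$ over the
base field $K$, and choose $z\in A_3(\kbar)$ with $pz=a_3$. If $\sigma\in I_K$
fixes $z$, we may compute \eqref{defs} over a field containing $K(z)$, which shows
that $\lambda(s_j(\sigma,-))=0$. Proposition~\ref{devissage} (2), applied over
$K$, gives $\lambda\circ s_j=0$ for all $j$. Hence $\lambda=0$.
\end{proof}

Under the hypotheses of Theorem~\ref{generalintro}, each summand in
Theorem~\ref{RS} involves at least one ordinary Jacobian, and is therefore
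$p$-divisible by Theorem~\ref{general}. This proves Theorem~\ref{generalintro}.

\end{document}
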